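\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{Higher-order and singular gauge reduction in covariant field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\emph{2020 Mathematics Subject Classification:} 70S05, 70S10 (Primary), 70S15, 58A20, 57S20 (Secondary)

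\noindent\emph{Key words:} gauge symmetry, higher-order Lagrangian, Lie group bundle, proper action, singular reduction
}

\begin{abstract}
We extend the gauge reduction theorem of Castrillón López and Rodríguez Abella to Lagrangians of any order $k$, to any Lie group subbundle $H\subset J^k\G$ of symmetries, and to any fibered action of $\G$ on the configuration bundle $Y$, free or not. When there is isotropy, a reduced field carries more information than a map into the orbit space $J^kY/H$. For proper actions and $H$ of affine type, we determine exactly when the reduced Euler--Lagrange operator of every invariant Lagrangian is independent of that extra information. The criterion is a transversality condition between $H$ and the normalizers of the isotropy algebras. For rigid symmetries it says that all isotropy algebras are ideals, and for pure gauge theories that the structure algebra is Abelian. We also discuss reconstruction and conservation laws.
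\end{abstract}

\section{Introduction}

Symmetry allows a variational problem to be replaced by a smaller one. In Mechanics, a Lagrangian invariant under a free and proper action of a Lie group $G$ on a manifold $M$ passes to $TM/G$. Hamilton's principle then becomes a constrained principle, whose stationarity conditions are the Lagrange--Poincaré equations \cite{CMR}. For field theories with a finite-dimensional symmetry group, the same program was carried out in \cite{CR,EGHR}.

Castrillón López and Rodríguez Abella \cite{CRA} brought gauge symmetries into this scheme. In their setting a Lie group bundle $\G\to X$ acts fiberwise on $Y\to X$, and the Lagrangian is invariant under a Lie group subbundle $H\subset J^1\G$. Their main result \cite[Theorem 4.1]{CRA} has three hypotheses: the Lagrangian has order one, $H$ is an affine bundle over the whole of $\G$, and the action is free and proper. They propose general subbundles, higher orders and singular actions as future work, and they point out that a Lagrangian theory of singular reduction is lacking even in Mechanics. Freeness already fails for Yang--Mills theory. They treat that case by enlarging the configuration bundle, and they observe that the connection stays in the equations although it has left the Lagrangian.

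Higher-order reduction is known for free actions of a Lie group, in Mechanics \cite{GHR} and for sections of a principal bundle \cite{CRA2}. Curves in homogeneous spaces are treated in \cite{TV} by lifting them to the group. Another line of work \cite{It,KO}, recently made global for curves in \cite{KSS}, writes the Euler--Lagrange equations in terms of differential invariants. It allows transformations of the base, which we do not consider. On the other hand, it yields equivalent equations only at regular points of a prolonged jet space, where a certain matrix factor is nondegenerate.

This article has two main results. Theorem \ref{thm:main} removes the three hypotheses of \cite{CRA} at once, and it needs no auxiliary connection. Its unknown is a \emph{reduced field}, which consists of a $\G$-torsor, an equivariant map from it to $Y$, and an $H$-structure on it. For free and proper actions, a reduced field amounts to a section of $J^kY/H$. The ingredients of this notion are borrowed. A torsor with an equivariant map is the usual description of a map into a quotient stack \cite{BX}, $H$-structures imitate $G$-structures \cite{Gu}, and the idea of making the action free before reducing appears in \cite{TV,CRA}.

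The second result, Theorem \ref{thm:descent}, takes most of the work. It decides when the reduced Euler--Lagrange operator of every invariant Lagrangian descends to the singular space $J^kY/H$. Let the action be proper, and let $H\to\G$ be surjective with connected kernel, which for $k=1$ is the hypothesis on $H$ in \cite{CRA}. Then descent holds if and only if
\[
\fq_++(\fh\cap\fg_+)=\fg_+
\]
at generic base points, for each orbit type. Here $\fg$ and $\fh$ are the Lie algebras of $\G$ and $H$, $\fq$ is the normalizer of the isotropy algebra, and the subscript $+$ denotes $k$-jets that vanish at the base point. Reduction to the orbit space is thus available for many non-free actions, including all the Abelian ones. When the condition fails, some invariant Lagrangian shows the behavior observed for Yang--Mills.

Section \ref{sec:prel} collects the tools we need. Reduced fields are introduced in Section \ref{sec:geom}, and their equations are derived in Section \ref{sec:var}. Section \ref{sec:sing} proves the descent criterion. Sections \ref{sec:rec} and \ref{sec:noether} deal with reconstruction and conservation laws, and Section \ref{sec:ex} contains examples.

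Two questions remain open. First, we have no criterion in terms of $H$ alone when $H\to\G$ is not surjective or has disconnected kernel, although Proposition \ref{prop:single} settles descent for each given Lagrangian. Second, the necessity of our condition refers to the operator on all reduced fields, whether or not they come from sections of $Y$. For first-order rigid symmetries and for Yang--Mills theory we show that the obstruction is already visible on sections. We do not classify descent for sections alone in general (see Remark \ref{rem:sections}).

Throughout, manifolds are Hausdorff and second countable, and maps between them are smooth. The base $X$ has dimension $n\geq1$ and a volume form $v$. Variations have compact support. We write $VY$ for the vertical bundle of $Y\to X$, $K^0$ for the identity component of a Lie group $K$, and $D^\dagger$ for the formal adjoint of a linear differential operator $D$ with respect to $v$.

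%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prel}

\subsection{Jets of fibered actions}

A \emph{Lie group bundle} $\G\to X$ is a bundle of Lie groups locally isomorphic to $U\times G$. We write $\fg$ for its Lie algebra bundle and, in a trivialization, for the Lie algebra of $G$. Let $\G$ act fiberwise on the right on a fiber bundle $Y\to X$, and set $\xi^*_y=\frac{d}{dt}\big|_0\,y\cdot\exp t\xi$. Induced actions on vertical vectors are also denoted by a dot.

Fix $k\geq1$. Then $J^k\G$ is a Lie group bundle with Lie algebra bundle $J^k\fg$, and it acts on $J^kY$ by $j^k_x\sigma\cdot j^k_xg=j^k_x(\sigma\cdot g)$. The vertical space of $J^kY\to X$ at $j^k_x\sigma$ is $J^k_x(\sigma^*VY)$, and the action on it is
\begin{equation}\label{eq:vertical}
j^k_x\eta\cdot j^k_xg=j^k_x(\eta\cdot g).
\end{equation}
Fix also a \emph{Lie group subbundle} $H\subset J^k\G$, that is, a submanifold which is a Lie group bundle for the induced product. It need not be closed. Its Lie algebra bundle $\fh$ is a vector subbundle of $J^k\fg$. A \emph{symmetry} is a local section $g$ of $\G$ such that $j^kg$ takes values in $H$.

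We cover $X$ once and for all by \emph{charts}, meaning coordinate domains $U$ with trivializations $\G|_U=U\times G$. For a subspace $\mathfrak a\subset\fg$, let
\[
\mathfrak a_+=\textstyle\bigoplus_{j=1}^k S^j(\R^n)^*\otimes\mathfrak a
\]
be the space of $k$-jets at $x$ of $\mathfrak a$-valued functions that vanish at $x$. The Lie algebra $\fg_+$ is graded and nilpotent, the group $G_+=\exp\fg_+$ is simply connected, and $J^k_x\G=G\ltimes G_+$. For subalgebras $\fk,\fq,\dots$ of $\fg$ we write $K_+=\exp\fk_+$, $Q_+=\exp\fq_+$, and so on.

\subsection{Proper actions}

The fibered action is \emph{proper} if, in each chart, $G$ acts properly on $Y|_U$. In that case the isotropy group $K$ of a point $y$ is compact. The slice theorem \cite{Pa61} provides an equivariant map $\tau$ from an invariant neighborhood of $y$ to $K\backslash G$, with $\tau(y)=K$.

\begin{definition}
A local section $\sigma$ of $Y|_U$ is \emph{regular of type $K$} if every $\sigma(x)$ has isotropy group $K$, and there is an equivariant map $\tau$ from an invariant neighborhood of its image to $K\backslash G$ with $\tau\circ\sigma\equiv K$.
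\end{definition}

\begin{lemma}\label{lem:slice}
Suppose that the action is proper, and work in a chart.
\begin{enumerate}[(i)]
\item Every point with isotropy group $K$ lies on a regular section of type $K$.
\item For every local section $\sigma$ there is a $G$-valued map $g$, defined on a nonempty open subset of its domain, such that $\sigma\cdot g$ is regular.
\item Let $\sigma$ be regular of type $K$. The stabilizer of $j^k_x\sigma$ in $J^k_x\G$ is $K\ltimes K_+$. If a section $\sigma'$ satisfies $\sigma'(x)\in\sigma(x)\cdot G$ for all $x$, then locally $\sigma'=\sigma\cdot g$ with $g$ smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\tau$, the set $\Sigma=\tau^{-1}(K)$ is a $K$-invariant submanifold whose points have isotropy contained in $K$. Any section $\sigma$ in the domain of $\tau$ can locally be moved into $\Sigma$ by a smooth $g$, obtained by lifting $\tau\circ\sigma$ to $G$.

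(i) The orbits are vertical and transverse to $\Sigma$, so $T_y\Sigma\to T_xX$ is onto. By averaging, so is $(T_y\Sigma)^K\to T_xX$. Hence the fixed point set $\Sigma^K$ admits a local section through $y$.

(ii) Choose $x_0$ so that the isotropy group $K$ of $\sigma(x_0)$ has least dimension and, subject to that, fewest components. Move $\sigma$ into $\Sigma$ near $x_0$. Its isotropy groups are then closed subgroups of $K$, and by minimality they equal $K$.

(iii) Jets of $K$-valued maps fix $j^k_x\sigma$. Conversely, if $j^k_x(\sigma\cdot g)=j^k_x\sigma$, applying $\tau$ shows that $Kg$ has the $k$-jet of the constant map $K$. Thus $j^k_xg$ is the jet of a $K$-valued map. Finally, move $\sigma'$ into $\Sigma$, and note that $\Sigma\cap(\sigma(x)\cdot G)=\sigma(x)\cdot K=\{\sigma(x)\}$.
\end{proof}

\subsection{Nilpotent groups}

Let $\mathcal N$ be a connected, simply connected nilpotent Lie group. We use two standard facts.

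\begin{lemma}\label{lem:product}
If the Lie algebra of $\mathcal N$ is the sum of two subalgebras $\mathfrak a$ and $\mathfrak b$, then $\mathcal N=\exp\mathfrak a\,\exp\mathfrak b$.
\end{lemma}

\begin{proof}
By induction on the nilpotency class, every element lies in $\exp\mathfrak a\,\exp(\zeta)\exp\mathfrak b$ for some central $\zeta$. Write $\zeta=\alpha+\beta$ with $\alpha\in\mathfrak a$ and $\beta\in\mathfrak b$. Then $[\alpha,\beta]=[\alpha,\zeta]=0$, so $\exp\zeta=\exp\alpha\exp\beta$.
\end{proof}

\begin{proposition}[Rosenlicht]\label{prop:ros}
Let $\mathcal N$ act on $\R^m$ by a map that is polynomial in exponential coordinates. There are finitely many invariant polynomials, and a point of $\R^m$, at which the common kernel of their differentials is the tangent space to the orbit.
\end{proposition}

Indeed, over $\mathbb C$ the transcendence degree of the field of rational invariants is the codimension of a generic orbit. For a unipotent group, this field is the fraction field of the ring of polynomial invariants \cite[\S2.3 and Theorem 3.3]{PV}. The real statement follows by taking real and imaginary parts and applying the Jacobian criterion at a generic real point.

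%%%%%%%%%%%%%%%%%%%%
\section{Geometry of the reduced fields}\label{sec:geom}

In this section and the next, the action and the subbundle $H$ are arbitrary, and $J^kY/H$ is only a set. A \emph{torsor} over an open set $U\subset X$ is a fiber bundle $P\to U$ on which $\G$ acts freely, and transitively on each fiber.

\begin{definition}
A \emph{reduced field} on $U$ is a triple $r=(P,\phi,R)$, where $P$ is a torsor, $\phi:P\to Y$ is an equivariant bundle map, and $R\subset J^kP$ is locally of the form $\rho\cdot H$ for a section $\rho$ of $J^kP\to U$. An \emph{isomorphism} is an isomorphism of torsors that respects $\phi$ and $R$. The \emph{orbit map} of $r$ is
\[
\bar r:U\to J^kY/H,\qquad \bar r(x)=J^k\phi(R_x).
\]
\end{definition}

Choose a local section $p$ of $P$, set $\sigma=\phi\circ p$, and write $\rho=j^kp\cdot\gamma$. Here $\gamma$ is a section of $J^k\G$ that need not be holonomic. We call $(\sigma,\gamma)$ a \emph{representative} of $r$. We have $\bar r=[j^k\sigma\cdot\gamma]_H$, and the other representatives are
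\begin{equation}\label{eq:change}
\big(\sigma\cdot g,\ (j^kg)^{-1}\gamma h\big),\qquad g\in\Gamma(\G),\ h\in\Gamma(H).
\end{equation}
Every pair $(\sigma,\gamma)$ represents a reduced field, with $P=\G$, $\phi(g)=\sigma\cdot g$ and $R=\gamma H$. The \emph{reduction} $r_s$ of a section $s$ of $Y$ is the field given by $(s,1)$. Its orbit map is $[j^ks]_H$.

Suppose that the action is free and proper, so that $Y\to Y/\G$ is a fiber bundle. We then call a map $U\to J^kY/H$ \emph{admissible} if it lifts locally to sections of $J^kY$ and projects to a holonomic section of $J^k(Y/\G)$. For $k=1$ and $H$ affine, these maps are the unknowns of the reduced equations of \cite{CRA}.

\begin{proposition}\label{prop:fields}
\begin{enumerate}[(i)]
\item Two sections $s,s'$ have isomorphic reductions if and only if $s'=s\cdot g$ for a symmetry $g$.
\item If the action is free and proper, $r\mapsto\bar r$ is a bijection from isomorphism classes of reduced fields onto admissible maps.
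\end{enumerate}
\end{proposition}

\begin{proof}
(i) An automorphism of the torsor $\G$ is left multiplication by a section $g$. It carries $r_{s'}$ to $r_s$ exactly when $s'=s\cdot g$ and $j^kg\,H=H$.

(ii) The orbit map of a reduced field is admissible, since it projects to $j^k[\sigma]_\G$. Conversely, let $\bar s$ be admissible and lie over $j^k\bar\sigma$. The preimage $P\subset Y$ of $\bar\sigma(U)$ is a torsor. As $Y\to Y/\G$ is a submersion, $J^kP$ consists of all the jets lying over $j^k\bar\sigma$. So the union $R$ of the orbits $\bar s(x)$ is contained in $J^kP$, and together with the inclusion $P\to Y$ it defines a reduced field with orbit map $\bar s$. If $(P',\phi',R')$ is another one, then $\phi'$ is an isomorphism onto $P$ that takes $R'$ to $R$.
\end{proof}

A reduced field determines the vector bundles $\tilde\fg=(P\times_U\fg)/\G$ and $E=(\phi^*VY)/\G$ over $U$. A representative identifies them with $\fg$ and $\sigma^*VY$, and the change \eqref{eq:change} acts by $\xi\mapsto\Ad_{g^{-1}}\xi$ and $\eta\mapsto\eta\cdot g$. It follows that the morphism
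\[
a:\tilde\fg\to E,\qquad a(\xi)=\xi^*_\sigma,
\]
and the subbundle $\fh_r=\Ad_\gamma\fh\subset J^k\tilde\fg$ are independent of the representative. We obtain a vector bundle and a linear differential operator of order at most $k$,
\[
N=J^k\tilde\fg/\fh_r,\qquad \D_r:\Gamma(\tilde\fg)\to\Gamma(N),\quad \xi\mapsto[j^k\xi].
\]
The rank of $a$ jumps with the isotropy, but the ranks of $\tilde\fg$, $E$ and $N$ do not.

%%%%%%%%%%%%%%%%%%%%
\section{Reduction of the variational principle}\label{sec:var}

Let $L:J^kY\to\R$ be $H$-invariant, and let $l:J^kY/H\to\R$ be the induced \emph{reduced Lagrangian}.

\subsection{Reduced variations}

A \emph{variation} of $r$ is a family $(P,\phi_t,R_t)$ that equals $r$ for $t=0$ and outside a compact set, and whose representatives $(\sigma_t,\gamma_t)$, for fixed $p$, can be chosen smooth in $(t,x)$. With dots denoting derivatives at $t=0$, set
\[
\delta\phi=\dot\sigma\in\Gamma(E),\qquad \delta R=[\dot\gamma\gamma^{-1}]\in\Gamma(N).
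\]
These are well defined, because \eqref{eq:change} replaces $\dot\gamma\gamma^{-1}$ by $\Ad_{(j^kg)^{-1}}\big(\dot\gamma\gamma^{-1}+\Ad_\gamma(\dot hh^{-1})\big)$.

\begin{definition}
The \emph{partial derivatives} of $l$ along $r$ are the sections of $(J^kE)^*$ and $N^*$ given by
\begin{align*}
\Big\langle\frac{\delta l}{\delta\phi},w\Big\rangle&=\frac{d}{dt}\Big|_0 l\big([z_t\cdot\gamma]_H\big)=dL(w\cdot\gamma),\\
\Big\langle\frac{\delta l}{\delta R},[\zeta]\Big\rangle&=\frac{d}{dt}\Big|_0 l\big([j^k\sigma\cdot\exp(t\zeta)\gamma]_H\big),
\end{align*}
where $z_t$ is a curve in $J^k_xY$ through $j^k_x\sigma$ with velocity $w$. The \emph{reduced Euler--Lagrange operator} is
\[
\E(r)=(j^k)^\dagger\frac{\delta l}{\delta\phi}\in\Gamma(E^*).
\]
\end{definition}

The second derivative above vanishes for $\zeta\in\Ad_\gamma\fh$, so it depends only on $[\zeta]$. Neither derivative depends on the representative. Indeed, by \eqref{eq:vertical}, the change \eqref{eq:change} only multiplies the curves inside the brackets by $h$ on the right.

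\begin{lemma}\label{lem:first}
For every variation of a reduced field $r$,
\begin{equation}\label{eq:first}
\delta\int l(\bar r)\,v=\int\Big(\big\langle\E(r),\delta\phi\big\rangle+\Big\langle\frac{\delta l}{\delta R},\delta R\Big\rangle\Big)v.
\end{equation}
Moreover,
\begin{equation}\label{eq:identity}
a^*\E(r)=\D_r^\dagger\frac{\delta l}{\delta R}.
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, the derivative of $L(j^k\sigma_t\cdot\gamma_t)$ is $\langle\delta l/\delta\phi,j^k\delta\phi\rangle+\langle\delta l/\delta R,\delta R\rangle$. This gives \eqref{eq:first}. For $\xi\in\Gamma(\tilde\fg)$ we have $j^k(\sigma\cdot\exp t\xi)=j^k\sigma\cdot\exp(t\,j^k\xi)$, whence
\[
\langle\delta l/\delta\phi,j^k(a\xi)\rangle=\langle\delta l/\delta R,\D_r\xi\rangle.
\]
Integrating this for compactly supported $\xi$ gives \eqref{eq:identity}.
\end{proof}

\subsection{Reduced equations}

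A \emph{horizontal bundle} for $r$ is a subbundle $W\subset E$ with $W+a(\tilde\fg)=E$. One always exists, since $E$ itself qualifies. Near a point $x$ there is one whose rank is the codimension of the orbit $\phi(P_x)$ in $Y_x$.

\begin{theorem}[Reduced field equations]\label{thm:main}
Let $\G$ act fiberwise on $Y$, let $H\subset J^k\G$ be any Lie group subbundle, and let $L:J^kY\to\R$ be $H$-invariant. Let $s$ be a section of $Y$, $r$ a reduced field isomorphic to $r_s$, and $W$ a horizontal bundle for $r$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\delta\int L(j^ks)\,v=0$ for all variations of $s$.
\item $s$ solves the Euler--Lagrange equations of $L$.
\item $\delta\int l(\bar r)\,v=0$ for all variations of $r$ with
\[
\delta\phi=\eta,\qquad\delta R=\D_r\xi,
\]
where $\eta\in\Gamma(W)$ and $\xi\in\Gamma(\tilde\fg)$ have compact support.
\item $r$ solves the horizontal and vertical \emph{reduced field equations}
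\begin{equation}\label{eq:reduced}
\Big((j^k)^\dagger\frac{\delta l}{\delta\phi}\Big)\Big|_W=0,\qquad \D_r^\dagger\frac{\delta l}{\delta R}=0.
\end{equation}
\end{enumerate}
For an arbitrary reduced field, (iii) and (iv) are both equivalent to $\E(r)=0$. If the action is free and proper, they are conditions on the map $\bar r:U\to J^kY/H$ alone.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is classical. Let $r$ be any reduced field. By \eqref{eq:first}, the first variation in (iii) is
\[
\int\big(\langle\E(r),\eta\rangle+\langle\D_r^\dagger(\delta l/\delta R),\xi\rangle\big)v.
\]
Every pair $(\eta,\xi)$ with small support is realized by a variation $(\sigma_t,\exp(t\,j^k\xi)\gamma)$. Hence (iii) is equivalent to (iv). By \eqref{eq:identity}, (iv) says that $\E(r)$ vanishes on $W+a(\tilde\fg)=E$.

If $r\simeq r_s$, we may compute with the representative $(s,1)$. There $\delta l/\delta\phi$ is the vertical differential of $L$ along $j^ks$, so $\E(r)$ is the Euler--Lagrange expression of $s$. The last assertion follows from Proposition \ref{prop:fields}(ii), since all the constructions commute with isomorphisms.
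\end{proof}

To make \eqref{eq:reduced} explicit, suppose that $H$ is closed in $J^k\G$. Then $C=J^k\G/H$ is a manifold fibered over $X$. Let $S\subset Y$ be a submanifold that submerses to $X$ and is transverse to the orbits. The map $S\times_X\G\to Y$ is a submersion. Therefore, if $\phi(P_x)$ meets $S$, then near $x$ the field $r$ has a representative with $\sigma$ in $S$. Put $\theta=\gamma H\in\Gamma(C)$, and define
\[
l_S:J^kS\times_XC\to\R,\qquad l_S(z,\gamma H)=l([z\cdot\gamma]_H).
\]
Take coordinates on $X$ with $v=d^nx$, fiber coordinates $u^i$ on $S$ and $\theta^A$ on $C$, and a frame of $\fg$. Write the generator of the left action of $(\xi^\alpha_I)\in J^k\fg$ on $C$ as $\xi^\alpha_I\,T^{AI}_\alpha(x,\theta)\,\partial/\partial\theta^A$. The choice $W=\sigma^*VS$ gives the following.

\begin{corollary}\label{cor:local}
In the variables $(u,\theta)$, the reduced field equations are
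\[
\sum_{|I|\le k}(-1)^{|I|}\partial_I\frac{\partial l_S}{\partial u^i_I}=0,\qquad
\sum_{|I|\le k}(-1)^{|I|}\partial_I\Big(T^{AI}_\alpha\frac{\partial l_S}{\partial\theta^A}\Big)=0.
\]
\end{corollary}

These equations remain smooth where the orbit type changes. If the action is free and proper, we may take for $S$ the image of a local section of $Y\to Y/\G$. Then $J^kS\times_XC$ is an open subset of $J^kY/H$, and $l_S=l$.

%%%%%%%%%%%%%%%%%%%%
\section{Descent to the orbit space}\label{sec:sing}

In this section the action is proper, but not necessarily free. Non-isomorphic reduced fields may now share an orbit map. To compare their equations, note that $\E(r)(x)$ determines a point of $V^*Y/\G$.

\begin{definition}\label{def:descent}
The operator $\E$ of $L$ \emph{descends} if, whenever two reduced fields on an open set satisfy $\bar r=\bar r'$, the sections $\E(r)$ and $\E(r')$ define the same map into $V^*Y/\G$.
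\end{definition}

In that case \eqref{eq:reduced} is an equation for the orbit map. In particular, whether a section $s$ is critical depends only on $[j^ks]_H$.

\subsection{A single Lagrangian}

Let $\sigma$ be regular of type $K$, and let $\fk$ be the Lie algebra of $K$. The group $K$ acts on $E=\sigma^*VY$, and averaging over $K^0$ gives a splitting of vector bundles
\[
E=E^{K^0}\oplus E',\qquad E'=E\cdot\fk.
\]
By \eqref{eq:vertical}, $K\ltimes K_+$ acts linearly on $J^k_xE$ and preserves $J^k_xE'$. The algebra $\fk_+$ acts nilpotently, since it raises the order of vanishing. Let $E'_+\subset J^kE'$ consist of the jets that vanish at their base point. A section of $E'$ vanishing at $x$ is locally a sum of terms $\eta\cdot(f\xi)$, with $\xi\in\fk$ and $f(x)=0$. Hence
\begin{equation}\label{eq:span}
E'_+=J^kE\cdot\fk_+ .
\end{equation}
We write $\mu_\gamma$ for $\delta l/\delta\phi$ in the representative $(\sigma,\gamma)$. By definition,
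\begin{equation}\label{eq:mu}
\mu_{\kappa\gamma h}(w)=\mu_\gamma(w\cdot\kappa),\qquad\kappa\in K\ltimes K_+,\ h\in H.
\end{equation}

\begin{proposition}\label{prop:single}
Let $H$ be any Lie group subbundle, and let $L$ be $H$-invariant. Then $\E$ descends if and only if $\mu_\gamma$ vanishes on $E'_+$ for every regular section $\sigma$ and every section $\gamma$ of $J^k\G$.
\end{proposition}

\begin{proof}
Suppose that $\E$ descends, and let $b$ be a $\fk_+$-valued function. The fields $r_t$ represented by $(\sigma,\exp(tb)\gamma)$ all have the same orbit map. Hence $\E(r_t)(x)$ stays in a single $K$-orbit of $E^*_x$, which is compact. By \eqref{eq:mu} and nilpotency, $\E(r_t)(x)$ is a polynomial in $t$, so it is constant. Its derivative at $t=0$ gives
\[
\int\mu_\gamma(j^k\eta\cdot b)\,v=0
\]
for all compactly supported $\eta\in\Gamma(E)$. We may replace $b$ by $fb$ for any function $f$, so the integrand vanishes pointwise. By \eqref{eq:span}, $\mu_\gamma$ vanishes on $E'_+$.

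Conversely, assume the vanishing condition, and let $(\sigma,\gamma)$ and $(\sigma',\gamma')$ have the same orbit map on an open subset $U$ of a chart. By properness, $(V^*Y|_U)/G$ is Hausdorff. The set where the two operators agree is therefore closed, and it suffices to show that it is dense. Thus we may pass to nonempty open subsets of $U$ at will.

By Lemma \ref{lem:slice}(ii) and (iii), we can change representatives so that $\sigma'=\sigma$ is regular, of some type $K$. Then $\gamma'(x)\in(K\ltimes K_+)\gamma(x)H_x$ for each $x$. We need this factorization to be smooth. Consider
\[
\Psi:(K\ltimes K_+)\times H|_U\to J^k\G,\qquad(\kappa,h_x)\mapsto\kappa\,\gamma(x)\,h_x .
\]
Its rank at any point over $x$ is $n+\dim(\fk+\fk_++\Ad_{\gamma(x)}\fh_x)$, which is constant after shrinking $U$. By the constant rank theorem, its image is a countable union of compact sets $B_i$, each lying in an embedded submanifold over which $\Psi$ has a smooth right inverse. By Baire's theorem, one of the closed sets $\gamma'^{-1}(B_i)$ has nonempty interior. On that interior, $\gamma'=\kappa\gamma h$ with $\kappa$ and $h$ smooth.

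Let $c:U\to K$ be the projection of $\kappa$. The change \eqref{eq:change} with $g=c$ fixes $\sigma$, so we may assume that $\kappa$ takes values in $K_+$. Then $w\cdot\kappa-w\in E'_+$ for all $w$, by \eqref{eq:span}. Now \eqref{eq:mu} gives $\mu_{\gamma'}=\mu_\gamma$, and the two operators agree on $U$.
\end{proof}

\begin{remark}
For $k=1$, $b$ is a $\fk$-valued $1$-form, and replacing $\gamma$ by $\exp(b)\gamma$ adds the covector $\eta\mapsto\mu_\gamma(\eta\cdot b)$ to $\E$. The information lost by the orbit map thus behaves like a connection for the isotropy group. It never enters the reduced action, but it may enter the equations.
\end{remark}

\subsection{All invariant Lagrangians}

We say that $H$ is of \emph{affine type} if each projection $H_x\to\G_x$ is surjective and has connected kernel $H^+_x$. For $k=1$, this means that $H$ is an affine subbundle of $J^1\G\to\G$. In general, the spaces $\fh^+_x=\fh_x\cap\fg_+$ then form a vector bundle, $H_x^+=\exp\fh^+_x$, and
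\[
C_x=J^k_x\G/H_x=G_+/H^+_x .
\]

For a compact subgroup $K\subset G$, let $\fq$ and $\mathfrak z$ be the normalizer and the centralizer of $\fk$ in $\fg$. Complete reducibility gives
\begin{equation}\label{eq:qz}
\fq=\fk+\mathfrak z,\qquad\fg=\mathfrak z\oplus[\fk,\fg].
\end{equation}
We are interested in the transversality condition
\begin{equation}\label{eq:T}
\fq_++\fh^+_x=\fg_+ .
\end{equation}

\begin{lemma}\label{lem:fixed}
Let $H$ be of affine type.
\begin{enumerate}[(i)]
\item If $\fq_++\Ad_u\fh^+_x=\fg_+$ for some $u\in G_+$, then $Q_+$ acts transitively on $C_x$, and \eqref{eq:T} holds.
\item If \eqref{eq:T} holds, then for every $\gamma\in J^k_x\G$ there is $\kappa\in K_+$ such that $\kappa K^0\kappa^{-1}\subset\gamma H_x\gamma^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma \ref{lem:product} gives $G_+=Q_+uH^+_xu^{-1}$, and so $G_+=Q_+uH^+_x$. Thus $Q_+$ is transitive. It is then infinitesimally transitive at the coset $H^+_x$, which is \eqref{eq:T}.

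(ii) We first find a point of $C_x$ fixed by $K$. Let $G_j\subset G_+$ be the exponential of the terms of degree at least $j$, which is normal in $J^k_x\G$. Put $C_j=J^k_x\G/G_jH_x$, so that $C_1$ is a point and $C_{k+1}=C_x$. The vector group $G_j/G_{j+1}$ acts transitively on the fiber of $C_{j+1}\to C_j$ over the class of any $\beta\in J^k_x\G$. The stabilizer is the image of $G_j\cap\exp(\Ad_\beta\fh^+_x)$, which is a linear subspace. So these fibers are affine spaces. As $K$ acts linearly on $G_j/G_{j+1}$ by conjugation, it acts affinely on the fiber over a fixed point, and it fixes the barycenter of any orbit there. Induction on $j$ gives a fixed point $\gamma_0H_x$.

By (i), $\gamma H_x=q\gamma_0H_x$ for some $q\in Q_+$, and hence $qKq^{-1}\subset\gamma H_x\gamma^{-1}$. By \eqref{eq:qz} and Lemma \ref{lem:product}, $q=\kappa z$ with $\kappa\in K_+$ and $z\in Z_+$. The claim follows because $z$ commutes with $K^0$.
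\end{proof}

For a chart $U$, let $U_K$ be the set of $x\in U$ such that $K$ is the isotropy group of some point of $Y_x$. It is open by Lemma \ref{lem:slice}(i).

\begin{theorem}[Singular reduction]\label{thm:descent}
Let $\G$ act properly on $Y$, and let $H\subset J^k\G$ be of affine type. The following are equivalent:
\begin{enumerate}[(i)]
\item The reduced Euler--Lagrange operator of every $H$-invariant Lagrangian $L:J^kY\to\R$ descends to $J^kY/H$.
\item For every chart $U$ and every isotropy group $K$, condition \eqref{eq:T} holds on a dense subset of $U_K$.
\end{enumerate}
In that case, a section $s$ is critical if and only if some, and then every, reduced field with orbit map $[j^ks]_H$ solves \eqref{eq:reduced}.
\end{theorem}

\begin{proof}
The last statement follows from (i) and Theorem \ref{thm:main}.

Assume (ii). We argue by averaging, as in the principle of symmetric criticality \cite{Pa79}. Let $\sigma$ be regular of type $K$, let $\gamma$ be a section of $J^k\G$, and let $x$ satisfy \eqref{eq:T}. Take $\kappa$ for $\gamma(x)$ from Lemma \ref{lem:fixed}(ii). By \eqref{eq:mu},
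\[
\mu_\gamma(w)=\mu_\gamma(w\cdot\kappa c\kappa^{-1}),\qquad c\in K^0,\ w\in J^k_xE.
\]
If $w\in J^k_xE'$, then $w\cdot\kappa\in J^k_xE'$, and the average of $w\cdot\kappa c$ over $c\in K^0$ is zero. So $\mu_\gamma$ vanishes on $J^k_xE'$ for a dense set of $x$, and by continuity for all $x$. Proposition \ref{prop:single} yields (i).

Now assume (i), and fix $U$ and $K$. We build an invariant Lagrangian that detects \eqref{eq:T}.

\emph{Step 1: invariant polynomials.} Identify $G_+$ with $\fg_+$, and give weight $j$ to the linear coordinates on the summand of degree $j$. Let $\mathcal P_d$ be the finite-dimensional space of polynomials of weighted degree at most $d$. It is preserved by conjugation by $G$. By the Baker--Campbell--Hausdorff formula, it is also preserved by left and right translations of $G_+$. Let
\[
\mathcal I_d(x)=\{f\in\mathcal P_d: f(\kappa uh)=f(u)\text{ for all }\kappa\in K_+,\ u\in G_+,\ h\in H^+_x\}.
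\]
Written infinitesimally, this is the kernel of a linear map that depends smoothly on $x$. Its dimension is therefore locally constant on an open dense set. By Baire's theorem, there is a dense set of $x_0\in U_K$ such that, for each $d$, $\dim\mathcal I_d$ is constant near $x_0$. We prove \eqref{eq:T} at any such $x_0$.

Apply Proposition \ref{prop:ros} to the two-sided action of $K_+\times H^+_{x_0}$ on $G_+$. We obtain $d$ and $u_0\in G_+$ such that, for $\zeta\in\fg_+$,
\begin{equation}\label{eq:separate}
\frac{d}{dt}\Big|_0f(\exp(t\zeta)u_0)=0\ \text{ for all }f\in\mathcal I_d(x_0)\quad\Longrightarrow\quad\zeta\in\fk_++\Ad_{u_0}\fh^+_{x_0}.
\end{equation}
Fix a neighborhood $U'$ of $x_0$ over which $\mathcal I_d$ is a vector bundle.

\emph{Step 2: the Lagrangian.} Regard the elements of $\mathcal I_d(x)$ as functions on $C_x$. An element $c\in K$ acts on $C_x$ by
\[
uH_x\mapsto(cuc^{-1})(c\hat c^{-1})H_x,
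\]
where $\hat c\in H_x$ is a lift of $c$, which can locally be chosen smooth in $(x,c)$. This is a conjugation followed by a translation of $G_+$, and $K$ normalizes $K_+$. Hence $K$ acts smoothly and linearly on the bundle $\mathcal I_d$. Choose a $K$-invariant fiber metric and, after shrinking $U'$, an orthonormal frame $f_1,\dots,f_m$. Put
\[
F=f_1^2+\dots+f_m^2 .
\]
As a function on $J^k\G|_{U'}$, $F$ is smooth, left $(K\ltimes K_+)$-invariant and right $H$-invariant. It therefore defines an $H$-invariant function on $J^k(U',K\backslash G)=(K\ltimes K_+)\backslash J^k\G|_{U'}$.

Let $\sigma$ be a regular section of type $K$ near $x_0$, with its map $\tau$. By properness, there is a $\G$-invariant function $\chi$ on $Y$ that equals $1$ near $\sigma(x_0)$ and is supported in the part of the domain of $\tau$ lying over $U'$. Then
\[
L(j^k_xs)=\chi(s(x))\,F\big(j^k_x(\tau\circ s)\big),
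\]
extended by zero, is an $H$-invariant Lagrangian. It satisfies $L(j^k_{x_0}\sigma\cdot u)=F(u)$ for $u\in G_+$.

\emph{Step 3: conclusion.} We work over $x_0$. Let $\zeta\in[\fk,\fg]_+$. Since $a$ is $K$-equivariant, it maps $[\fk,\fg]$ into $E'$. So the velocity of $j^k_{x_0}\sigma\cdot\exp(t\zeta)$ at $t=0$ lies in $E'_+$. By Proposition \ref{prop:single},
\[
\frac{d}{dt}\Big|_0F(\exp(t\zeta)u)=0\qquad\text{for all }u\in G_+ .
\]
Thus $F(\exp(t\zeta)u_0)$ is independent of $t$. Each $f_i(\exp(t\zeta)u_0)$ is then a bounded polynomial in $t$, hence constant. By \eqref{eq:separate}, we get $[\fk,\fg]_+\subset\fk_++\Ad_{u_0}\fh^+_{x_0}$. Together with \eqref{eq:qz}, this gives $\fq_++\Ad_{u_0}\fh^+_{x_0}=\fg_+$. Lemma \ref{lem:fixed}(i) now yields \eqref{eq:T} at $x_0$.
\end{proof}

Condition \eqref{eq:T} holds when $\fq=\fg$ or $\fh^+_x=\fg_+$, which gives the following.

\begin{corollary}\label{cor:abelian}
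Under the hypotheses of Theorem \ref{thm:descent}, descent holds if $\fg$ is Abelian, if the isotropy groups are finite, or if $H=J^k\G$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%
\section{Reconstruction}\label{sec:rec}

We return to arbitrary actions and subbundles. A reduced field is \emph{integrable} if $P$ has a section $p$ with $j^kp$ in $R$. It is \emph{flat} if, for each $x$, there is a local section $p$ such that $j^kp$ meets $R$ over $x$ and is tangent to $R$ there. Part (ii) below adapts the classical argument for $G$-structures of finite type \cite{Gu}.

\begin{theorem}[Reconstruction]
\begin{enumerate}[(i)]
\item The map $s\mapsto r_s$ induces a bijection between critical sections modulo symmetries and isomorphism classes of integrable solutions of \eqref{eq:reduced}.
\item Suppose that $\fh\cap(S^kT^*X\otimes\fg)=0$, and that every element of $H$ is the jet of a symmetry. Then a reduced field is locally integrable if and only if it is flat.
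\end{enumerate}
\end{theorem}

\begin{proof}
(i) The jet $j^kp$ lies in $R$ exactly when $p$ gives the representative $(\phi\circ p,1)$. So the integrable fields are those isomorphic to some $r_s$. Apply Proposition \ref{prop:fields}(i) and Theorem \ref{thm:main}.

(ii) Locally integrable fields are clearly flat. Let $r$ be flat. Symmetries act on $J^kP$ preserving $R$ and holonomic sections, and they are transitive on each $R_x$. Hence every tangent space of $R$ contains an $n$-plane tangent to a holonomic section. The contact forms and their differentials vanish on this plane. The vertical vectors annihilated by the contact forms are generated by $S^kT^*X\otimes\fg$, and those tangent to $R$ are generated by $\fh$. By hypothesis, the plane is therefore the whole kernel of the contact forms on $R$. These planes form an involutive distribution transverse to the fibers, and its leaves are locally holonomic sections.
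\end{proof}

\begin{remark}
No condition on the jets of $r$ can replace flatness for general $H$. Let $\G=Y=\R^3\times\mathbb C$, let $H\subset J^1\G$ be the kernel of Lewy's operator $\Lambda$, and let $L=|\Lambda s-f|^2$. The reduced field with $\bar r=f$ solves \eqref{eq:reduced}, and $\Lambda s=f$ has formal solutions at every point. For suitable smooth $f$, it has no solution on any open set \cite{Le}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%
\section{Noether's theorem}\label{sec:noether}

For $\xi\in\Gamma(\tilde\fg)$, integration by parts gives, locally, an $(n-1)$-form $J_\xi$ with
\begin{equation}\label{eq:green}
{\rm d}J_\xi=\Big(\Big\langle\frac{\delta l}{\delta R},\D_r\xi\Big\rangle-\Big\langle\D_r^\dagger\frac{\delta l}{\delta R},\xi\Big\rangle\Big)v .
\end{equation}
When $r=r_s$, the equation $\D_r\xi=0$ says that $j^k\xi$ lies in $\fh$, and $J_\xi$ is then the Noether current of $\xi$. The next statement is immediate from \eqref{eq:green}.

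\begin{proposition}
The vertical reduced equation implies ${\rm d}J_\xi=0$ for all local solutions of $\D_r\xi=0$. The converse holds if the values of these solutions span $\tilde\fg_x$ for a dense set of $x$.
\end{proposition}

The spanning hypothesis cannot be dropped, and it is also needed for the equivalence in \cite[\S6]{CRA}. Take $\G=Y=\R^2\times\R$, $\D\xi={\rm d}\xi+x^1\xi\,{\rm d}x^2$, $H=\ker\D\subset J^1\G$ and $L=|\D s|^2$. The connection $\D$ has nowhere vanishing curvature, so $\D\xi=0$ forces $\xi=0$. However, the vertical equation $\D^\dagger\D s=0$ is not trivial.

%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:ex}

\subsection{Free actions of first order}

Assume the hypotheses of \cite[Theorem 4.1]{CRA}. In the notation of that paper, $H=\varphi+\mathfrak H$, and $\omega$ is a generalized principal connection. In the representative $(s,1)$ we have
\[
N\simeq(T^*X\otimes\fg)/\mathfrak H,\qquad\D_r\xi=[\nabla^{\fg}\xi-\varphi_*\xi].
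\]
Take $W=E\cap\ker\omega$. A variation as in Theorem \ref{thm:main}(iii) moves $\bar r$, to first order, in the same way as $\delta s=\eta+\xi^*_s$. So our constrained principle is the one in \cite{CRA}. Its two equations, being the coefficients of $\eta$ and $\xi$, are the horizontal and vertical equations of that paper.

For a subbundle that is not affine, let $\G=Y=\R\times\R$ and $H=\{j^1_x\xi:x\xi'(x)=\xi(x)\}$. Its image in $\G$ drops dimension at $x=0$. The reduced variable is $\theta=xs'-s$, and \eqref{eq:reduced} becomes $x\Pi'+2\Pi=0$, with $\Pi=\partial l/\partial\theta$.

\subsection{Rigid symmetries}

Let a Lie group $G$ act properly on $M$. Put $Y=X\times M$ and $\G=X\times G$, and let $H$ consist of the jets of constant maps. The case $X=\R$ is Mechanics.

\begin{theorem}\label{thm:rigid}
For each $k\geq1$, the following are equivalent:
\begin{enumerate}[(i)]
\item Every isotropy algebra is an ideal of $\fg$.
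\item The reduced operator of every invariant Lagrangian of order $k$ descends to $J^kY/G$.
\item For every invariant Lagrangian of order one, whether a local section $s$ is critical depends only on $[j^1s]_G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\fh^+=0$, so \eqref{eq:T} reads $\fq=\fg$. By Theorem \ref{thm:descent}, (i) is equivalent to (ii) and implies (iii).

Suppose that the isotropy algebra $\fk$ of some $y\in M$ is not an ideal, and let $O$ be the orbit of $y$. Then there are $\xi\in\fk$ and $w\in T_yO$ with $w\cdot\xi\neq0$. Give $O$ an invariant metric, and let $c$ be the geodesic with $\dot c(0)=w$. Choose a smooth curve $\alpha(t)$ in the isotropy algebra of $c(t)$ with $\alpha(0)=\xi$, and solve $\dot hh^{-1}=\alpha$, $h(0)=1$. The curve $\tilde c=c\cdot h$ has velocity $\dot c\cdot h$. Its covariant acceleration at $t=0$ is therefore $w\cdot\xi\neq0$.

Take coordinates with $v=d^nx$, and an equivariant retraction $\tau$ of a neighborhood of $O$ onto $O$. Let $L=|\partial_1(\tau\circ s)|^2$ near $\{0\}\times O$, extended by an invariant cutoff. Near $x=0$, the sections $c(x^1)$ and $\tilde c(x^1)$ define the same map into $J^1Y/G$, and only the first one is critical. So (iii) fails.
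\end{proof}

For instance, the Euler--Lagrange equations pass to $TM/G$ for every torus action, and for $\operatorname{SU}(2)$ acting on $\mathbb C^2$. In general they do not for $\operatorname{SO}(3)$ acting on $\R^3$.

\begin{remark}\label{rem:sections}
The restriction to order one in (iii) is essential. The speed and the signed curvature determine a regular plane curve up to a rigid motion, although rotations do not form an ideal of $\mathfrak{se}(2)$. For $k\geq2$, integrable fields alone need not detect the failure of \eqref{eq:T}.
\end{remark}

\subsection{A second-order theory with dipole symmetry}

Let $Y=\R^n\times\mathbb C$, $\G=\R^n\times\operatorname{U}(1)$ and $H=\{j^2_xe^{{\rm i}\lambda}:\partial_i\partial_j\lambda(x)=0\}$. The Lagrangian
\[
L=\sum_{i,j}|\psi\,\partial_i\partial_j\psi-\partial_i\psi\,\partial_j\psi|^2,
\]
which appears in the theory of fractons \cite{Pr}, is $H$-invariant. The action is not free at $\psi=0$, but Corollary \ref{cor:abelian} applies. Where $\psi=ue^{{\rm i}\lambda}\neq0$, put $\theta_{ij}=\partial_i\partial_j\lambda$ and $b_{ij}=uu_{ij}-u_iu_j$. Summing over repeated indices, $l=b_{ij}b_{ij}+u^4\theta_{ij}\theta_{ij}$, and Corollary \ref{cor:local} gives
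\[
b_{ij}u_{ij}+\partial_i\partial_j(ub_{ij})+2\partial_i(b_{ij}u_j)+2u^3\theta_{ij}\theta_{ij}=0,\qquad\partial_i\partial_j(u^4\theta_{ij})=0.
\]
On the interior of $\{\psi=0\}$ we have $E'=E$, and no equation remains.

\subsection{Non-Abelian gauge theories}

Let $n\geq2$, and let $B$ be a compact Lie group whose Lie algebra $\mathfrak b$ has center $\mathfrak c$. Locally, connections are sections of $Y=T^*X\otimes\mathfrak b$, and gauge symmetry is described by $\G=J^1(X,B)$ and $H=J^2(X,B)\subset J^1\G$. The action is transitive on the fibers, with isotropy group $B$ at $0$, so it is proper. Taking for $S$ the zero section, the unknown in Corollary \ref{cor:local} is a section of $J^1\G/H$. This is the enlarged space used for Yang--Mills theory in \cite{CRA}.

We have $\fg=\mathfrak b\ltimes(T^*X\otimes\mathfrak b)$, $\fq=\mathfrak b\ltimes(T^*X\otimes\mathfrak c)$ and $\fh^+=S^2T^*X\otimes\mathfrak b$. Therefore
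\[
\fg_+/(\fq_++\fh^+)\simeq\textstyle\bigwedge^2T^*X\otimes(\mathfrak b/\mathfrak c).
\]

\begin{corollary}
The reduced operator of every gauge invariant Lagrangian on $J^1Y$ descends to $J^1Y/H$ if and only if $\mathfrak b$ is Abelian.
\end{corollary}

By Utiyama's theorem \cite{Ut}, $J^1Y/H$ is the space of curvatures modulo conjugation. The failure of descent is thus related to the Wu--Yang ambiguity \cite{WY}, and a known example \cite{BW} shows it on sections. Take $\mathfrak b=\mathfrak{su}(2)$, with $[e_1,e_2]=e_3$ and its cyclic permutations. On Euclidean space, the connections $x^1e_3\,{\rm d}x^2$ and $e_1\,{\rm d}x^1+e_2\,{\rm d}x^2$ both have curvature $e_3\,{\rm d}x^1\wedge{\rm d}x^2$. The first one solves the Yang--Mills equations. The second one does not, because $[e_1,e_3]\neq0$.

\end{document}
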